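\documentclass[a4paper,10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\AK}{\mathcal{AK}^\infty}
\newcommand{\Diff}{\mathrm{Diff}^\infty}
\newcommand{\dd}{\:\mathrm{d}}
\newcommand{\norm}[1]{\left\|{#1}\right\|}

\newtheorem*{mainThmA}{Theorem A}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{A short construction of distributionally uniquely ergodic
  diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  A diffeomorphism is \emph{distributionally uniquely ergodic}
  (\emph{DUE}) if all its invariant distributions are multiples of one
  probability measure. Avila, Fayad and Kocsard disproved a conjecture
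  of Forni by finding such maps on the product of a circle with any
  compact nilmanifold or any homogeneous space of compact type. We
  give a short proof of their theorem. It needs only loops along which
  certain functions have zero integral. In the nilpotent case these
  loops are given by a formula, and in the compact case they come from
  a separating hyperplane argument.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $f$ be a smooth diffeomorphism of a closed manifold $M$. A finite
measure is $f$-invariant when it gives the same integral to $\phi$ and
to $\phi\circ f$, for every continuous function $\phi$. The same
condition, tested on smooth functions, makes sense for any continuous
linear functional on $C^\infty(M)$, and it defines the \emph{invariant
  distributions} of $f$. One calls $f$ \emph{distributionally uniquely
  ergodic}, or \emph{DUE}, when these form a one-dimensional space. In
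particular, such a map has only one invariant probability measure.

Minimal translations of tori have this property, as one sees from
Fourier series. So do all smooth circle diffeomorphisms of irrational
rotation number, by a theorem of Avila and Kocsard \cite{AK11}. Forni
\cite{For08} conjectured that DUE systems exist only on tori. This was
refuted by Avila, Fayad and Kocsard, and the purpose of this note is
to give a simpler proof of their result:

\begin{mainThmA}[\cite{AFK15}]
  The manifold $M:=\T\times P$ carries a DUE diffeomorphism in each of
  the following cases:
  \begin{enumerate}[(a)]
  \item $P=N/\Gamma$, where $\Gamma$ is a uniform lattice in a
    connected, simply connected nilpotent Lie group $N$;
  \item $P=G/H$, where $H$ is a closed subgroup of a compact Lie group
    $G$.
  \end{enumerate}
\end{mainThmA}

Outside tori such examples cannot be affine, as Flaminio, Forni and
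Rodriguez Hertz showed \cite{FFR13}. Karaliolios \cite{Kar14,Kar17}
later used KAM theory to obtain DUE skew-products with compact-type
fibers over Diophantine rotations. That approach gives finer
information, but it is more involved and does not treat case (a).

Our framework is that of \cite{AFK15}: the Anosov--Katok method
\cite{AK70}, in the Baire category form due to Fathi and Herman
\cite{FH77}, with conjugacies defined by rescaled loops in the group.
The expansion along a Mal'cev basis and the use of convexity in the
compact case also appear in \cite{AFK15}. Most of the work in that
paper goes into producing one loop along which \emph{finite sums} over
equally spaced times vanish, for every starting time and for a whole
level of a filtration of the function space. Two observations make
this unnecessary.

First, we perturb a rational rotation to an irrational one, as in
\cite{FH77}. Then only an \emph{integral} along the loop has to
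vanish. In the compact case, the construction of equidistributed loops
by submersions on powers of the manifold is thereby replaced with the
simplest case of Gromov's convex integration lemma
\cite[\S2.4]{Gro86}, which we prove in a few lines.

Second, the closure of the space of coboundaries is a linear space, so
it is enough to treat a spanning family of functions. Each invariant
subspace may therefore have \emph{its own loop}, and Baire's theorem
combines the results. In the nilpotent case, the recursive
construction of loops and periods is thereby replaced with the single
formula \eqref{eq:bessel-loop}.

No result of \cite{AFK15} is used below.

\section{Preliminaries and Notations}
\label{sec:prelim}

\subsection{Manifolds and functional spaces}

We write $\T=\R/\Z$ and $e_k(t)=e^{2\pi ikt}$. As in \cite{AFK15}, Lie
groups are taken to be connected.\footnote{This is no restriction in
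  (b). For disconnected $G$, the manifold $M$ is a finite union of
  copies of $\T\times P_0$, with $P_0$ homogeneous under the identity
  component. A map that permutes the copies cyclically and has a DUE
  return map is DUE.} In case (a) we put $G:=N$. Thus in both cases $G$
acts transitively on $P$ and preserves a unique probability measure
$\nu$. We give $M=\T\times P$ the measure $\mu:=\mathrm{Leb}\otimes\nu$.

Functions are complex valued. The spaces $C^\infty(P)$ and
$C^\infty(M)$ carry their usual separable Fr\'echet topologies, and
$C^\infty_\nu(P)$ and $C^\infty_\mu(M)$ are the subspaces of functions
with zero integral. With the $C^\infty$ topology, $\Diff(M)$ is a
completely metrizable topological group.

\subsection{Fourier series along a flow}
\label{sec:fourier}

Let $(R_s)$ be a smooth flow on a closed manifold, and let $\phi$ be a
smooth function with $\phi\circ R_1=\phi$. Its Fourier components
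$\phi_k:=\int_0^1e_{-k}(s)\,\phi\circ R_s\dd s$ satisfy
\begin{equation}
  \label{eq:fourier}
  \phi_k\circ R_s=e_k(s)\,\phi_k,\qquad \phi=\sum_{k\in\Z}\phi_k .
\end{equation}
The series converges in the $C^\infty$ topology, because two
integrations by parts give $\norm{\phi_k}_{C^r}=O(k^{-2})$ for each
$r$. For the \emph{horizontal flow} $T_s(t,x):=(t+s,x)$ on $M$, the
components are
\begin{equation}
  \label{eq:fourier-t}
  \phi_k(t,x)=e_k(t)\hat\phi_k(x),\qquad\text{where }
  \hat\phi_k:=\int_\T e_{-k}(t)\,\phi(t,\cdot)\dd t .
\end{equation}
All these integrals are $C^\infty$ limits of Riemann sums. Hence each
of them lies in any closed subspace that contains the values of its
integrand.

\subsection{Nilmanifolds}
\label{sec:malcev}

Let $N$ and $\Gamma$ be as in case (a). We use the existence of a
Mal'cev basis (\cite{Mal49}; see \cite[\S5.1]{CG90}) in the following
form. The Lie algebra $\n$ of $N$ has a basis $v_1,\dots,v_d$ such that,
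for every $j$, we have $\exp v_j\in\Gamma$ and
$\n_j:=\mathrm{span}(v_1,\dots,v_j)$ is an ideal. The groups
$N_j:=\exp\n_j$, with $N_0$ trivial, are closed and normal, and
$N_j=\exp(\R v_j)N_{j-1}$. A nilpotent operator on a line is zero, so
$[\n,\n_j]\subset\n_{j-1}$. Therefore $N_j/N_{j-1}$ is central in
$N/N_{j-1}$.

\subsection{Coboundaries and distributions}
\label{sec:cobound}

For $f\in\Diff(M)$, let $\overline B(f)$ be the closure in
$C^\infty(M)$ of the linear space $\{u\circ f-u: u\in C^\infty(M)\}$.
For every $h\in\Diff(M)$,
\begin{equation}
  \label{eq:conj}
  \phi\in\overline B(f)\implies
  \phi\circ h^{-1}\in\overline B(hfh^{-1}).
\end{equation}
Invariant distributions vanish on $\overline B(f)$, and a distribution
that vanishes on $C^\infty_\mu(M)$ is a multiple of $\mu$. So
\emph{if $f$ preserves $\mu$ and $C^\infty_\mu(M)\subset\overline
  B(f)$, then $f$ is DUE.}

\section{Proof of Theorem A: general strategy}
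\label{sec:strategy}

A smooth loop $\gamma\colon\T\to G$ defines a $\mu$-preserving
diffeomorphism
\[
  h_\gamma(t,x):=(t,\gamma(t)x),
\]
and these maps form a group. The \emph{Anosov--Katok space} $\AK$ is the
closure in $\Diff(M)$ of
\[
  \{h_\gamma T_\alpha h_\gamma^{-1}:\ \alpha\in\R,\
  \gamma\in C^\infty(\T,G)\}.
\]
It is a non-empty Baire space, and its elements preserve $\mu$. As in
\cite{AFK15}, Theorem A is obtained in the following stronger form.

\begin{theorem}
  \label{thm:generic}
  The space $\AK$ has a dense $G_\delta$ subset consisting of DUE
  diffeomorphisms.
\end{theorem}

Call a closed linear subspace $V\subset C^\infty_\nu(P)$
\emph{balanced} if it is $G$-invariant and there is a smooth loop
$\gamma\colon\T\to G$ such that
\begin{equation}
  \label{eq:balanced}
  \int_\T\psi(\gamma(t)x)\dd t=0,\quad\forall\psi\in V,\ \forall x\in P.
\end{equation}
The only information we need about $P$ is the next lemma, proved in
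\S\ref{sec:nilpotent} for case (a) and in \S\ref{sec:compact} for case
(b).

\begin{lemma}
  \label{lem:main}
  The balanced subspaces span a dense subspace of $C^\infty_\nu(P)$.
\end{lemma}

Integrals such as \eqref{eq:balanced} are linked to coboundaries by an
elementary fact.

\begin{lemma}
  \label{lem:irrational}
  Let $\phi\in C^\infty(M)$ satisfy $\int_\T\phi(t,x)\dd t=0$ for all
  $x\in P$. Then $\phi\in\overline B(T_\alpha)$ for every irrational
  $\alpha$.
\end{lemma}

\begin{proof}
  Expand $\phi$ along the horizontal flow. By hypothesis $\phi_0=0$.
  For $k\neq0$ we have $\phi_k=u\circ T_\alpha-u$, with
  $u=\phi_k/(e_k(\alpha)-1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
  Consider the functions on $M$ of the following two types:
  \begin{enumerate}[(i)]
  \item $e_k(t)$, with $k\neq0$;
  \item $e_k(t)\psi(x)$, with $k\in\Z$ and $\psi$ in some balanced
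    subspace.
  \end{enumerate}
  By \eqref{eq:fourier}, \eqref{eq:fourier-t} and Lemma~\ref{lem:main},
  they span a dense subspace of $C^\infty_\mu(M)$. By separability, so
  does a countable subfamily $\mathcal F$. For $\phi\in\mathcal F$ and
  $r\geq1$, define the open set
  \[
    A(\phi,r):=\big\{f\in\AK:\ \exists u\in C^\infty(M),\
    \norm{u\circ f-u-\phi}_{C^r}<1/r\big\}.
  \]
  If $f$ belongs to all these sets, then the closed linear space
  $\overline B(f)$ contains $\mathcal F$. It then contains
  $C^\infty_\mu(M)$, and $f$ is DUE. By Baire's theorem, it remains to
  show that each $A(\phi,r)$ is dense.

  If $\phi$ is of type (i), it is a coboundary for every $h_\gamma
  T_\alpha h_\gamma^{-1}$ with $\alpha$ irrational, and these maps are
  dense in $\AK$.

  Let $\phi$ be of type (ii), with balanced subspace $V$ and loop
  $\gamma$ as in \eqref{eq:balanced}. Fix a smooth loop $\beta$ and a
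  rational number $p/q$, and write $h:=h_\beta$. The maps
  $hT_{p/q}h^{-1}$ obtained in this way are dense in $\AK$, so it is
  enough to approximate each of them by elements of $A(\phi,r)$.

  Since $V$ is $G$-invariant, $(\phi\circ h)(t,\cdot)\in V$ for every
  $t$. Since $V$ is closed, the Fourier coefficients $\psi_j$ of
  $\phi\circ h$ in the variable $t$ also lie in $V$. Choose a positive
  multiple $n$ of $q$ so large that the partial sum
  \[
    \chi(t,x):=\sum_{|j|<n}e_j(t)\psi_j(x)
    \qquad\text{satisfies}\qquad
    \norm{\chi\circ h^{-1}-\phi}_{C^r}<1/r .
  \]
  Put $\tilde h(t,x):=(t,\gamma(nt)x)$. For every $x\in P$,
  \[
    \int_\T\chi\circ\tilde h(t,x)\dd t
    =\sum_{|j|<n}\int_\T e_j(t)\,\psi_j(\gamma(nt)x)\dd t=0 .
  \]
  Indeed, the term $j=0$ vanishes by \eqref{eq:balanced}. Any other
  term is multiplied by $e_j(1/n)\neq1$ under the substitution
  $t\mapsto t+1/n$, so it vanishes too.

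  Now let $\alpha$ be irrational and set $f_\alpha:=(h\tilde
  h)T_\alpha(h\tilde h)^{-1}\in\AK$. Lemma~\ref{lem:irrational} gives
  $\chi\circ\tilde h\in\overline B(T_\alpha)$, and then \eqref{eq:conj}
  gives $\chi\circ h^{-1}\in\overline B(f_\alpha)$. Hence $f_\alpha\in
  A(\phi,r)$. Finally, $\tilde h$ commutes with $T_{p/q}$ because $q$
  divides $n$. Therefore $f_\alpha\to hT_{p/q}h^{-1}$ as $\alpha\to p/q$.
\end{proof}

\section{The nilpotent case}
\label{sec:nilpotent}

Here $P=N/\Gamma$, and we use the notation of \S\ref{sec:malcev}. The
loops will oscillate inside one-parameter subgroups. Their amplitude is
determined by a real zero $z_0\approx2.405$ of the Bessel function
\[
  J_0(z)=\int_\T e^{iz\sin2\pi t}\dd t .
\]

\begin{proof}[Proof of Lemma~\ref{lem:main} in the nilpotent case]
  Let $F_j$ be the space of $N_j$-invariant functions in
  $C^\infty_\nu(P)$. It is closed, and it is $N$-invariant because $N_j$
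  is normal. Moreover, $F_0=C^\infty_\nu(P)$ and $F_d=\{0\}$.

  Fix $1\leq j\leq d$ and write $a(s):=\exp(sv_j)$. Since $a(s)$ is
  central modulo $N_{j-1}$,
  \begin{equation}
    \label{eq:central}
    \psi(a(s)gx)=\psi(ga(s)x),\quad
    \forall\psi\in F_{j-1},\ g\in N,\ x\in P,\ s\in\R.
  \end{equation}
  It follows that for each $m\in\Z$ the closed subspace
  \[
    V_{j,m}:=\{\psi\in F_{j-1}:\ \psi(a(s)x)=e_m(s)\psi(x)\
    \text{for all } s\in\R,\ x\in P\}
  \]
  is $N$-invariant. Note that $V_{j,0}=F_j$.

  As $a(1)\in\Gamma$, \eqref{eq:central} also gives
  $\psi(a(1)g\Gamma)=\psi(ga(1)\Gamma)=\psi(g\Gamma)$ for $\psi\in
  F_{j-1}$. We may thus apply \S\ref{sec:fourier} to the flow $x\mapsto
  a(s)x$. It shows that $F_{j-1}$ is the closed span of $F_j$ and the
  spaces $V_{j,m}$ with $m\neq0$. Letting $j$ run from $1$ to $d$, we
  conclude that the spaces $V_{j,m}$, with $1\leq j\leq d$ and
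  $m\neq0$, span a dense subspace of $C^\infty_\nu(P)$.

  Each of them is balanced. Indeed, take
  \begin{equation}
    \label{eq:bessel-loop}
    \gamma(t):=\exp\Big(\frac{z_0\sin2\pi t}{2\pi m}\,v_j\Big).
  \end{equation}
  Then $\int_\T\psi(\gamma(t)x)\dd t=J_0(z_0)\,\psi(x)=0$ for all
  $\psi\in V_{j,m}$ and $x\in P$.
\end{proof}

\section{The compact case}
\label{sec:compact}

Now $G$ is compact and connected, $\mathrm{d}g$ is its Haar probability
measure, and $P=G/H$.

\subsection{Loops with zero average}

The following is a special case of the basic lemma of convex
integration \cite[\S2.4]{Gro86}.

\begin{lemma}
  \label{lem:loop}
  Let $\rho$ be a continuous map from $G$ to a finite-dimensional real
  vector space $E$, with $\int_G\rho(g)\dd g=0$. Then
  $\int_\T\rho(\gamma(t))\dd t=0$ for some smooth loop
  $\gamma\colon\T\to G$.
\end{lemma}

\begin{proof}
  We may assume that $\rho(G)$ spans $E$. Let $S\subset E$ be the set of
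  averages $\int_0^1\rho(\gamma(t))\dd t$ over smooth paths
  $\gamma\colon[0,1]\to G$ that equal the identity near both endpoints.
  Such paths are smooth loops, so it suffices to show that $0\in S$.

  The set $S$ is convex, since we can run through one path in time
  $\lambda$ and then through another in time $1-\lambda$. Its closure
  contains every $\rho(g)$, since $\rho$ is bounded and a path can
  travel to $g$, stay there for time $1-\varepsilon$, and return.

  Suppose $0\notin S$. In finite dimension, a convex set, closed or not,
  can be weakly separated from any point outside it. So some non-zero
  linear functional $\ell$ is non-negative on $S$, and hence on
  $\rho(G)$. The continuous function $\ell\circ\rho\geq0$ has zero
  integral over $G$, so it vanishes identically. This is impossible,
  because $\rho(G)$ spans $E$.
\end{proof}

\subsection{The balanced subspaces in the compact case}

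\begin{proof}[Proof of Lemma~\ref{lem:main} in the compact case]
  Give $P$ a $G$-invariant Riemannian metric; its normalized volume is
  $\nu$. The eigenspaces of the Laplacian are finite-dimensional and
  $G$-invariant, and the eigenfunction expansion of a smooth function
  converges in $C^\infty(P)$. As $P$ is connected, the eigenspaces with
  non-zero eigenvalue span a dense subspace of $C^\infty_\nu(P)$.

  Let $V$ be one of them, and define $\rho\colon G\to\mathrm{End}(V)$ by
  $(\rho(g)\psi)(x):=\psi(gx)$. For each $x\in P$, the map $g\mapsto gx$
  sends Haar measure to $\nu$, so
  \[
    \int_G\psi(gx)\dd g=\int_P\psi\dd\nu=0,\quad\forall\psi\in V.
  \]
  In other words, $\int_G\rho(g)\dd g=0$. Lemma~\ref{lem:loop} provides
  a smooth loop with $\int_\T\rho(\gamma(t))\dd t=0$, which is exactly
  \eqref{eq:balanced}. Thus $V$ is balanced.
\end{proof}

This completes the proof of Theorem~\ref{thm:generic}, and with it that
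of Theorem A.

\end{document}
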